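\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\p}{\partial}
\newcommand{\E}{{\mathbb E}^3}
\newcommand{\result}[1]{\par\medskip\noindent{\itshape #1}\par\medskip}

\begin{document}
\title{Graphene and the Curvature Needed to Approach\\ a Black Hole Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that a curved graphene sheet can model the Zermelo optical metric of the BTZ black hole, and that a geometric obstacle keeps the model from reaching the horizon. We determine the size of this obstacle. For a stationary axisymmetric black hole in $2+1$ dimensions with surface gravity $\kappa>0$, every smooth sheet of optical depth $L$, whatever its shape, has a principal curvature at least $cL^{-6}e^{\kappa L}$, while helicoidal scrolls achieve $O(e^{\kappa L})$. For the extreme BTZ black hole the obstacle is absent. We also show that a hyperbolic disc of radius $D$ requires a principal curvature at least $ce^{D}/\sqrt D$. This raises the best known exponent, about $0.002$, to its optimal value $1$.
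\end{abstract}

\section{Introduction}

In \cite{CG} Cveti\v c and Gibbons, following a suggestion of Iorio and Lambiase \cite{IL1}, proposed a curved sheet of graphene as a laboratory model of the BTZ black hole \cite{BTZ}. The spacetime metric is
\begin{equation}
ds^2=-\Delta\,dt^2+\frac{dr^2}{\Delta}+r^2(d\phi-W dt)^2\,,\label{metric}
\end{equation}
where
\begin{equation}
\Delta=\frac{r^2}{l^2}-M+\frac{J^2}{4r^2}\,,\qquad W=\frac{J}{2r^2}\,.
\end{equation}
More generally we allow any smooth $\Delta(r)$ and $W(r)$, with $\Delta$ positive outside a zero at $r=r_+>0$. The surface gravity is $\kappa=\frac12\Delta_r(r_+)$.

Because the massless Dirac equation is conformally invariant, one may divide (\ref{metric}) by $\Delta$. The result is of Zermelo form \cite{GHWW}, with wind $W\p_\phi$ and optical metric
\begin{equation}
h=d\rho^2+C^2(\rho)\,d\phi^2\,,\qquad d\rho=-\frac{dr}{\Delta}\,,\qquad C=\frac{r}{\sqrt\Delta}\,.\label{h}
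\end{equation}
The horizon lies at $\rho=\infty$, and the sheet must realize $h$ isometrically in Euclidean space $\E$.

The surface of revolution found in \cite{CG} ends outside the horizon, and it was argued there from Hilbert's theorem that no sheet can reach it. Hilbert's theorem concerns surfaces without boundary, but for $\kappa>0$ the conclusion does follow from Mendon\c ca's extension of Efimov's theorem to ends \cite{Mendonca}. The edge of the surface of revolution has become known as the Hilbert horizon. It tends to the event horizon as $M\to0$ \cite{IL2}, and carbon models of such surfaces are studied in \cite{Morresi,Gabbrielli}. These results do not say how near a sheet of arbitrary shape can come to the horizon of a given black hole. Since a real sheet cannot be bent arbitrarily sharply, we ask how much bending a given depth requires.

Fix an angle $0<\phi_0\le2\pi$ and consider the sector
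\begin{equation}
\Sigma_L=\{0\le\rho\le L\,,\ 0\le\phi\le\phi_0\}\,,
\end{equation}
whose sides are not identified. We call $\rho=0$ the rim. The \emph{peak curvature} $k$ of an immersion is the supremum of the absolute values of its principal curvatures. Let $k_*(L)$ be the infimum of $k$ over all smooth isometric immersions of $\Sigma_L$ into $\E$, with no symmetry assumed. Our main result is the following.

\result{If $\kappa>0$, there are positive constants $c_1,c_2$, depending only on $h$ and $\phi_0$, such that for all large $L$
\begin{equation}
c_1L^{-6}e^{\kappa L}\le k_*(L)\le c_2\,e^{\kappa L}\,.\label{main}
\end{equation}
The same bounds hold for embeddings of the sector, and for immersions of the closed annulus $0\le\rho\le L$.}

The closest earlier work concerns discs of radius $D$ in the hyperbolic plane of curvature $-1$. Gemmer and Venkataramani \cite{GV} found numerically that the least peak curvature grows exponentially and that surfaces of revolution appear to be optimal; see also \cite{SV}. Venkataramani \cite{V} has recently proved that it lies between $ce^{\alpha D}$ and $\cosh D$, where the value given in equation (13) of \cite{V} is $\alpha\approx0.002$. He also has a version for slowly varying curvature. We shall close the gap in the exponent by proving the lower bound $ce^D/\sqrt D$. A disc in $\Sigma_L$ has radius at most $L/2$, however, so even this gives only half of the exponent in (\ref{main}). The other half needs a global argument. We must also allow the Gauss curvature to vary, as it does whenever $J\ne0$.

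The plan is as follows. In Section 2 we construct sheets which give the upper bound. In Section 3 we treat the static and extreme BTZ black holes explicitly, and find that the extreme horizon can be reached. Section 4 collects the facts needed about asymptotic lines. In Section 5 we derive a differential inequality for the area of asymptotic rectangles and deduce the bound for discs. In Section 6 we prove the lower bound in (\ref{main}). Section 7 contains our conclusions.

We write $f\lesssim g$ or $f=O(g)$ for a bound whose constant is independent of $L$ and of the immersion, and $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$.

\section{Surfaces of revolution and scrolls}

With a prime denoting $d/d\rho$, the metric (\ref{h}) has
\begin{equation}
\frac{C'}{C}=\frac12\Delta_r-\frac{\Delta}{r}\,,\qquad
K=-\frac{C''}{C}=\frac12\Delta\Delta_{rr}-\frac14\Delta_r^2\,.
\end{equation}
Suppose that $\kappa>0$. Near the horizon $r-r_+\asymp\Delta\asymp e^{-2\kappa\rho}$, and so
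\begin{equation}
C\asymp e^{\kappa\rho}\,,\qquad |C'|\lesssim C\,,\qquad |K+\kappa^2|+|K'|\lesssim e^{-2\kappa\rho}\,.\label{near}
\end{equation}
This is the familiar asymptotically hyperbolic form of the near-horizon optical geometry \cite{GW}. We place the rim so that $C'>0$ for $\rho>0$. For the BTZ black hole any position will do, including $r=\infty$, where $C=l$. The proof of (\ref{main}) uses only these properties. They continue to hold if $r^2$ in (\ref{metric}) is replaced by any smooth positive function of $r$.

We use the helicoidal surfaces of Bour \cite{Bour},
\begin{equation}
X=\bigl(R\cos\theta,\ R\sin\theta,\ z+\lambda\theta\bigr)\,,\qquad \theta=n\phi+\chi\,,\label{bour}
\end{equation}
where $n>0$ and $\lambda$ are constants and $R,z,\chi$ are functions of $\rho$. With $U=C/n$ we set
\begin{equation}
R=\sqrt{U^2-\lambda^2}\,,\qquad z'=\frac UR\sqrt{1-R'^2}\,,\qquad \chi'=-\frac{\lambda z'}{U^2}\,.
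\end{equation}
Then
\begin{equation}
|X_\phi|^2=C^2\,,\qquad X_\rho\cdot X_\phi=n(U^2\chi'+\lambda z')=0\,,\qquad |X_\rho|^2=R'^2+\frac{R^2z'^2}{U^2}=1\,,
\end{equation}
so the induced metric is $h$. For $\lambda=0$ we obtain a surface of revolution, which is regular as long as $C'<n$ and has principal curvatures
\begin{equation}
\frac{\sqrt{n^2-C'^2}}{C}\,,\qquad -\frac{C''}{\sqrt{n^2-C'^2}}\,.\label{principal}
\end{equation}
The case $n=1$ is that of \cite{CG}.

Let $n$ be the least integer exceeding $2\max_{[0,L]}C'$. Then $n\lesssim e^{\kappa L}$, and both curvatures in (\ref{principal}) are $O(e^{\kappa L})$. Since $n$ is an integer, this is an immersion of the closed annulus, wound $n$ times about the axis.

Now take $\lambda$ small but non-zero. On the compact sector the immersion changes arbitrarily little in $C^2$. It also becomes injective, because the distance $R$ from the axis determines $\rho$, and the height then determines $\phi$. Thus

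\result{For every $L$ the annulus can be immersed, and the sector $\Sigma_L$ can be embedded as a scroll, with peak curvature $O(e^{\kappa L})$.}

This gives all the upper bounds in our main result. An immersion of the annulus induces one of the sector, so the lower bound need only be proved for immersed sectors.

\section{Static and extreme BTZ black holes}

Let the rim be at $r=\infty$. For $J=0$ we have
\begin{equation}
\kappa=\frac{\sqrt M}{l}\,,\qquad r=r_+\coth\kappa\rho\,,\qquad C=l\cosh\kappa\rho\,.
\end{equation}
The surface of revolution ends where $C'=n$, that is at $r^2=r_+^2(1+M/n^2)$. The position of the Hilbert horizon therefore depends on the immersion. The choice $n=\sqrt M\cosh\kappa L$ gives $k=\kappa\cosh\kappa L$ on $\Sigma_L$. This is Minding's bobbin, which supplies the upper bound for discs in \cite{V}.

In the extreme case $|J|=Ml>0$ we have $\kappa=0$, $r_+^2=\frac12Ml^2$ and $\Delta=(r^2-r_+^2)^2/(lr)^2$. Hence
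\begin{equation}
C=\frac{lr^2}{r^2-r_+^2}\,,\qquad C'=\sqrt{2M}\,\frac{r_+}{r}\,,\qquad
C''=\sqrt{2M}\,\frac{r_+}{l^2}\Bigl(1-\frac{r_+^2}{r^2}\Bigr)^2\,.
\end{equation}
Now $C'$ is bounded, so the end is conical. If $n\ge\sqrt{2M}$, then $n^2-C'^2\ge2M(1-r_+^2/r^2)>0$ throughout the exterior. The curvatures (\ref{principal}) are then bounded in absolute value by $n/l$ and by $r_+/l^2\le n/(2l)$ respectively. Thus

\result{The whole Zermelo optical metric of an extreme BTZ black hole can be immersed in $\E$ with bounded principal curvatures. If $M\le\frac12$, it embeds as a surface of revolution, from infinity to the horizon, with peak curvature $1/l$.}

The obstacle of \cite{CG} therefore requires a non-degenerate horizon. For comparison, the optical embedding diagrams of the Reissner--Nordstr\"om family are discussed in \cite{KSA}.

\section{Asymptotic lines}

We turn to the lower bound. Choose units with $\kappa=1$, take $L$ large, and fix a smooth isometric immersion of $\Sigma_L$ with peak curvature $k$. Set
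\begin{equation}
\rho_0=\tfrac32\log L\,,\qquad x=\rho-\rho_0\,,\qquad H=L-\rho_0\,.
\end{equation}
We work on the part $\Sigma'$ of the sheet where $0\le x\le H$. There (\ref{near}) gives
\begin{equation}
|K+1|+|\nabla K|\lesssim L^{-3}\,.\label{slow}
\end{equation}
Since $C\gtrsim L^{3/2}$ on $\Sigma'$, a path of length at most $3L$ changes $\phi$ by $O(L^{-1/2})$. Every point used below is joined by such a path to the middle third $\phi_0/3\le\phi\le2\phi_0/3$. The sides of the sector are therefore never met.

The local formulae which follow are classical \cite{Hazzidakis,EP}; see also \cite{V}. As $\Sigma'$ is simply connected and $K<0$, there are two smooth unit vector fields $a,b$ tangent to the asymptotic lines. Let $\omega\in(0,\pi)$ be the angle from $a$ to $b$. The principal curvatures have absolute values $\sqrt{-K}\tan(\omega/2)$ and $\sqrt{-K}\cot(\omega/2)$, so that
\begin{equation}
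\sin\omega\ge\frac{\sqrt{-K}}{k}\gtrsim\frac1k\,.\label{angle}
\end{equation}
In asymptotic coordinates the Codazzi equations read $\nabla_u\p_v=q_v\p_u+q_u\p_v$, where $q=-\frac14\log(-K)$. Hence
\begin{equation}
\nabla_ab=b(q)\,(a-b\cos\omega)\,,\qquad \nabla_ba=a(q)\,(b-a\cos\omega)\,,
\end{equation}
and by (\ref{slow})
\begin{equation}
|\nabla_ab|+|\nabla_ba|\lesssim L^{-3}\sin\omega\,,\qquad
[a,b]=\beta_1a+\beta_2b\,,\qquad \beta_i=O(L^{-3})\,.\label{codazzi}
\end{equation}
We draw three consequences.

First, let $dS$ be the area element and put
\begin{equation}
d\nu=\frac{dS}{\sin\omega}\,.
\end{equation}
This 2-form takes the value $1$ on $(a,b)$, so the divergences of $a$ and $b$ with respect to it are $-\beta_2$ and $\beta_1$. Let $T_{u,w}$ be the flow along $a$ for time $u$, followed by the flow along $b$ for time $w$. For $|u|,|w|\le L$ the map $T_{u,w}$ is injective where it is defined, and changes $\nu$ by a factor $1+O(L^{-2})$.

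Second, there are large asymptotic charts. By a \emph{zigzag} we mean a path made of finitely many asymptotic arcs. We say that $P$ has \emph{clearance} $d$ if every zigzag of length at most $d$ from $P$ can be followed without leaving $\Sigma'$. In particular $P$ has clearance $\min(x,H-x)$.

Suppose that $P$ has clearance $d$, with $3\le d\le L$. For $|u|+|w|\le d$ write $\p_uT_{u,w}P=g_1a+fb$. Since $\p_wT_{u,w}P=b$, we have
\begin{equation}
\p_wg_1=\beta_1g_1\,,\qquad \p_wf=\beta_2g_1\,,
\end{equation}
with $g_1=1$ and $f=0$ at $w=0$. Thus $g_1-1$ and $f$ are $O(L^{-2})$. Define $w(u,v)$ by $w_u=-f(u,w)$, $w(0,v)=v$. Then $w=v+O(L^{-1})$ and $g_2\equiv w_v=1+O(L^{-2})$. The map $(u,v)\mapsto T_{u,w(u,v)}P$ is a local diffeomorphism on $|u|+|v|\le d-1$, with
\begin{equation}
\p_u=g_1a\,,\qquad \p_v=g_2b\,,\qquad g_i=1+O(L^{-2})\,.\label{chart}
\end{equation}
We call it the chart at $P$. It need not be injective, since we only pull quantities back by it. It depends continuously on $P$, its axes have unit speed, and any zigzag from $P$ of length at most $d-2$ lifts to it.

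Third, let $\vartheta$ be the connection form defined by $\nabla a=\vartheta\otimes a^\perp$, so that $d\vartheta=-K\,dS$. The corresponding form for $b$ is $\vartheta+d\omega$. By (\ref{codazzi}), both $\vartheta(b)$ and $\vartheta(a)+a(\omega)$ are $O(L^{-3}\sin\omega)$. Stokes' theorem on a rectangle $Q=[u_1,u_2]\times[v_1,v_2]$ now gives the formula of Hazzidakis with an error term,
\begin{equation}
\begin{split}
[\omega]_Q&\equiv\omega(u_2,v_2)+\omega(u_1,v_1)-\omega(u_1,v_2)-\omega(u_2,v_1)\\
&=\int_Q(-K)g_1g_2\sin\omega\,du\,dv+O\Bigl(L^{-3}\oint_{\p Q}\sin\omega\,(|du|+|dv|)\Bigr)\,.
\end{split}\label{hazz}
\end{equation}

\section{Asymptotic rectangles}

In this Section we show that $\sin\omega$ is exponentially small, on average, at the centre of a large chart. As in \cite{V}, we compare the area of nested rectangles with their corner angles. In \cite{V} two corners are used, on a selected subset of the square. By keeping all four we obtain a closed differential inequality with no loss in the exponent.

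Let $\omega$ be any continuous function from $[-\ell,\ell]^2$ to $(0,\pi)$, with $\ell\ge3$. For $Q=[-s,s]\times[-t,t]$ put
\begin{equation}
A(s,t)=\int_Q\sin\omega\,du\,dv\,.
\end{equation}
Then $A_s+A_t$ is the integral of $\sin\omega$ around $\p Q$. We assume only that
\begin{equation}
\bigl|[\omega]_Q-A\bigr|\le\epsilon\,(A+A_s+A_t)\,,\qquad 0\le\epsilon\ell\le10^{-3}\,.\label{hyp}
\end{equation}
Since $[\omega]_Q<2\pi$ and $A_s,A_t\le4\ell$, it follows that $A\le6.3$, and that the right hand side of the first inequality is at most $0.011$.

The key observation is that $A_{st}$ is the sum of $\sin\omega$ over the four corners of $Q$. Because $|\sin(y\pm y')|\le|\sin y|+|\sin y'|$, this sum is at least $|\sin[\omega]_Q|$. Therefore
\begin{equation}
4\ge A_{st}\ge|\sin A|-\epsilon\,(A+A_s+A_t)\,.\label{key}
\end{equation}
For $\epsilon=0$, the area is itself a supersolution of the sine-Gordon equation.

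We first show that $A$ can exceed $3$ only near the edge of the square. Suppose that $A(s,s)\ge3$, and let
\begin{equation}
E=\{s'\in[0,s]:|\sin A(s',s)|\ge\tfrac15\}\,,\qquad
F=\{t'\in[0,s]:|\sin A(s,t')|\ge\tfrac15\}\,.
\end{equation}
The measure $A_{st}\,ds'dt'$ on $[0,s]^2$ has total mass at least $3$. The part with $s'\notin E$ has mass $\int_{s'\notin E}A_s(s',s)\,ds'$. By the substitution $y=A(s',s)$, this is at most the length of $\{y\in[0,6.3]:|\sin y|<\frac15\}$, which is less than $1$. The same holds for the part with $t'\notin F$. So $E\times F$ has mass at least $1$.

As $A_{st}\le4$, we get $|E||F|\ge\frac14$, and hence $|E|+|F|\ge1$. By (\ref{key}),
\begin{equation}
\frac{d}{ds}A(s,s)=\int_0^sA_{st}(s,t')\,dt'+\int_0^sA_{st}(s',s)\,ds'
\ge\bigl(\tfrac15-0.011\bigr)\bigl(|E|+|F|\bigr)\ge\frac16\,.
\end{equation}
Suppose that $\ell>23$. Since $A$ is increasing and $3+\frac{20}{6}>6.3$, we conclude that $A<3$ for $s,t\le\ell-20$.

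In this range we can linearize (\ref{key}) by setting $Y=\tan(A/2)$. We have $dY/dA=Y/\sin A$, $d^2Y/dA^2\ge0$, $A_sA_t\ge0$ and $A/\sin A\le22$. Hence
\begin{equation}
Y_{st}\ge\frac{Y}{\sin A}\,A_{st}\ge(1-22\epsilon)Y-\epsilon\,(Y_s+Y_t)\,.
\end{equation}
Thus $Z=e^{\epsilon(s+t)}Y$ obeys $Z_{st}\ge(1-22\epsilon)Z$. It increases in each variable, so for $3\le s,t\le\ell-20$
\begin{equation}
Z(s,t)\ge Z(3,3)+(1-22\epsilon)\int_3^s\!\!\int_3^tZ\,dt'ds'\,.
\end{equation}
Iteration produces the series for the modified Bessel function:
\begin{equation}
Z(s,s)\ge Z(3,3)\,I_0\bigl(2\sqrt{1-22\epsilon}\,(s-3)\bigr)\,.
\end{equation}
At $s=\ell-20$ the left hand side is bounded by an absolute constant, while the argument of $I_0$ lies between $2\ell-47$ and $2\ell$. Since $I_0(y)\gtrsim e^y/\sqrt{1+y}$ and $A\le2Z$, we obtain
\begin{equation}
A(3,3)\lesssim\sqrt\ell\,e^{-2\ell}\,,\label{square}
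\end{equation}
with an absolute constant. For $3\le\ell\le23$ the same bound follows from $A\le6.3$.

Consider now a $C^2$ isometric immersion of a hyperbolic disc of radius $D\ge7$. For every $\ell<D/2$ it has an asymptotic chart $[-\ell,\ell]^2$ on which $\omega$ is continuous, $\sin\omega\ge1/k$, and (\ref{hyp}) holds with $\epsilon=0$. At this regularity these facts are Lemmas 3.4--3.6 of \cite{V}, which rest on \cite{HW}. Since $A(3,3)\ge36/k$, we may let $\ell\to D/2$ in (\ref{square}) to find that

\result{Every $C^2$ isometric immersion into $\E$ of a hyperbolic disc of radius $D\ge7$ has peak curvature at least $ce^D/\sqrt D$, where $c>0$ is an absolute constant. Minding's bobbin, with peak curvature $\cosh D$, is optimal to within a factor $O(\sqrt D)$.}

Returning to $\Sigma'$, let $\mu(P)$ be the value of $A(3,3)$ in the chart at $P$. If $P$ has clearance $d$, with $7\le d\le L$, then (\ref{slow}), (\ref{chart}) and (\ref{hazz}) give (\ref{hyp}) with $\ell=(d-1)/2$ and $\epsilon=O(L^{-2})$. Therefore
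\begin{equation}
\mu(P)\lesssim\sqrt L\,e^{-d}\,.\label{decay}
\end{equation}

\section{The approach to the horizon}

At half depth the sheet has area of order $e^{L/2}$ per unit depth, and by (\ref{decay}) $\sin\omega$ is on average at most about $e^{-L/2}$. The measure $\nu$ of that region is therefore at least about $e^L$. We shall show that the asymptotic lines carry this measure to the neighbourhood of the rim, where (\ref{angle}) bounds it in terms of $k$. The difficulty is to prove that they do run to the rim. For this we use an analogue of Clairaut's integral.

Call the region $7\le x\le H/2$ the \emph{outer half}. A point in it has clearance $x$, so
\begin{equation}
e^x\mu\lesssim\sqrt L\qquad\hbox{in the outer half}.\label{outer}
\end{equation}

\subsection*{Angular momentum}

The Killing field $\xi=e^{-\rho_0}\p_\phi$ of $h$ has $|\xi|\asymp e^x$ and $|\nabla\xi|\lesssim e^x$. Put $j_a=h(a,\xi)$ and $j_b=h(b,\xi)$. Then
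\begin{equation}
b(j_a)=h(\nabla_ba,\xi)+h(a,\nabla_b\xi)\,.
\end{equation}
The last term is $O(e^x\sin\omega)$ because $\nabla\xi$ is antisymmetric. The same reasoning applies to $a(j_b)$. Moreover one of $|a\pm b|$ is at most $\sqrt2\sin\omega$. Together with (\ref{codazzi}) this gives
\begin{equation}
|b(j_a)|+|a(j_b)|+\bigl||j_a|-|j_b|\bigr|\lesssim e^x\sin\omega\,.\label{clairaut}
\end{equation}

Let $j(P)$ be the mean of $|j_a|$ over the \emph{unit square} $|u|,|v|\le1$ of the chart at $P$. It is continuous in $P$. For $P$ in the outer half, compare in turn the four numbers
\begin{equation}
|j_a|(u,v)\,,\qquad |j_a|(u,v')\,,\qquad |j_b|(u,v')\,,\qquad |j_b|(u',v')\,.
\end{equation}
By (\ref{clairaut}) and (\ref{outer}), each successive difference has mean absolute value $O(e^x\mu)=O(\sqrt L)$ when $u,v,u',v'$ range over $[-3,3]$. So on $[-3,3]^2$ the function $|j_a|$ differs from a constant by $O(\sqrt L)$ in $L^1$ norm.

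If $P'$ lies in the unit square of $P$, then its own unit square lifts into $[-3,3]^2$, with Jacobian $1+O(L^{-2})$. Both $j(P)$ and $j(P')$ are therefore within $O(\sqrt L)$ of that constant, and
\begin{equation}
|j(P')-j(P)|\lesssim\sqrt L\,.\label{lip}
\end{equation}
In particular, $j$ changes by $O(L^{3/2})$ along any zigzag of length at most $L$ in the outer half, as one sees by cutting it into pieces of length $\frac12$.

\subsection*{Near the rim}

Put $x_1=2\log L$ and $d=H-x_1-7$. Consider the points $P$ with $7\le x\le x_1$ which lie within distance $L$ of the middle third.

Suppose that from one of them no zigzag of length at most $d$ reaches $x=7$. Such a zigzag cannot reach $x=H$ either, so this point has clearance $d$. Then (\ref{angle}) and (\ref{decay}) give
\begin{equation}
k\gtrsim L^{-1/2}e^d\gtrsim L^{-4}e^L\,,
\end{equation}
which is stronger than the bound we seek.

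We may therefore assume that each of these points is joined to $x=7$ by a zigzag of length at most $d$, which we stop on its first arrival. The largest value $x_{\max}$ of $x$ on it satisfies $(x_{\max}-x_1)+(x_{\max}-7)\le d$, that is $x_{\max}\le H/2$. So the zigzag stays in the outer half. At its end $j\lesssim1$, since $|j_a|\le|\xi|$. Hence
\begin{equation}
j(P)\lesssim L^{3/2}\qquad\hbox{for }7\le x\le x_1\,.\label{rim}
\end{equation}

\subsection*{A step towards the rim}

Let $P$ lie in the outer half, with $x\ge x_1$ and $j(P)\le L^{7/4}$. Put
\begin{equation}
\delta=L^{7/4}e^{-x(P)}\le L^{-1/4}\,.
\end{equation}
The asymptotic lines near $P$ are almost radial, but they might reverse direction many times. We show that the two families cannot both do so to any appreciable extent.

Write $f\approx g$ if $|f-g|$ has mean $O(\delta)$ over the unit square of $P$. By (\ref{outer}), (\ref{clairaut}) and the bound on $j(P)$,
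\begin{equation}
\sin\omega\approx0\,,\qquad j_a/|\xi|\approx0\,,\qquad j_b/|\xi|\approx0\,.
\end{equation}
Let $p=a(x)$ and $\tilde p=b(x)$. In the orthonormal frame $(\p_\rho,\xi/|\xi|)$ we have $a=(p,j_a/|\xi|)$ and $b=(\tilde p,j_b/|\xi|)$. Thus $|p|\approx1$, $|\tilde p|\approx1$ and $\cos\omega\approx p\tilde p$. Furthermore
\begin{equation}
b(p)=h(\nabla_ba,\p_\rho)+\frac{C'}{C}\,\frac{j_aj_b}{|\xi|^2}\approx0\,,
\end{equation}
and likewise $a(\tilde p)\approx0$. Integrating from the axes, we find
\begin{equation}
p(u,v)\approx p(u,0)\approx\sigma(u)\,,\qquad \tilde p(u,v)\approx\tilde p(0,v)\approx\tilde\sigma(v)\,,
\end{equation}
where $\sigma,\tilde\sigma\in\{\pm1\}$ are the signs of $p(u,0)$ and $\tilde p(0,v)$. Hence $e^{i\omega}\approx\sigma\tilde\sigma$. Since $0<\omega<\pi$, this means that
\begin{equation}
\omega\approx\frac\pi2\bigl(1-\sigma(u)\tilde\sigma(v)\bigr)\,.
\end{equation}

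Insert this into (\ref{hazz}) for the rectangle with sides at $u,u',v,v'$, take absolute values, and average over all four variables in $[-1,1]$. The right hand side of (\ref{hazz}) contributes $O(\mu)=O(\delta)$. With brackets denoting means, we obtain
\begin{equation}
\bigl\langle|\sigma(u)-\sigma(u')|\bigr\rangle\,\bigl\langle|\tilde\sigma(v)-\tilde\sigma(v')|\bigr\rangle\lesssim\delta\,.
\end{equation}
One of the factors, say the first, is $O(\sqrt\delta)$. There is then a constant sign $\sigma_0$ such that
\begin{equation}
\int_{-1}^1|p(u,0)-\sigma_0|\,du\lesssim\sqrt\delta\,.
\end{equation}
Following $-\sigma_0a$ from $P$, we see that

\result{One of the four asymptotic arcs of unit length issuing from $P$ decreases $x$ by at least $1-O(\sqrt\delta)$.}

\subsection*{Reaching the rim}

Let $P$ lie in the middle third, with $x_1<x\le H/2$, and suppose for the moment that $j(P)\le\frac12L^{7/4}$. Repeat the step just described until $x\le x_1$. Each step decreases $x$ by between $\frac12$ and $1$, so there are at most $L$ steps. By (\ref{lip}), $j$ changes by $O(L^{3/2})$ in all, and the condition $j\le L^{7/4}$ is maintained.

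The losses $O(\sqrt\delta)$ are dominated by a geometric series with sum $O(L^{-1/8})$. The resulting zigzag therefore has length at most $x(P)-x_1+2$. At its end (\ref{rim}) applies, and so in fact $j(P)\lesssim L^{3/2}$.

This removes the supposition. Along a meridian of the middle third, from $x=x_1$ to $x=H/2$, the continuous function $j$ starts at $O(L^{3/2})$, and we have just shown that for large $L$ it cannot take the value $\frac12L^{7/4}$. It therefore stays below that value, and the zigzag exists for every such $P$.

The zigzag is shorter than $x(P)-3$, so it lifts to the chart at $P$. Its end point is thus $T_{u,w}P$ for some $u,w$ with $|u|+|w|\le x(P)-2$. Rounding $u$ and $w$ to the nearest integers moves this point by a distance less than $2$. With $B_0=\{0\le x\le x_1+2\}$, we conclude that

\result{For every $P$ in the middle third with $x_1<x\le H/2$, there are integers $n_1,n_2$ with $|n_1|,|n_2|\le L$ such that $T_{n_1,n_2}P\in B_0$.}

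\subsection*{Comparison of measures}

Let $B$ be the part of the middle third with $H/2-5\le x\le H/2$. It is covered by the $O(L^2)$ sets $T_{n_1,n_2}^{-1}B_0$. Each of these maps is injective and nearly preserves $\nu$. Using (\ref{angle}) on $B_0$, we get
\begin{equation}
\nu(B)\lesssim L^2\,\nu(B_0)\lesssim L^2k\,{\rm Area}(B_0)\lesssim L^4k\,e^{\rho_0}\,.\label{upper}
\end{equation}

Let $B'$ consist of the points of $B$ at distance more than $2$ from its boundary. Its area is at least a constant times $e^{\rho_0+H/2}$. For $|u|,|w|\le1$ we have $B'\subset T_{u,w}B$, and so
\begin{equation}
{\rm Area}(B')=\int_{B'}\sin\omega\,d\nu\lesssim\int_B\sin\omega(T_{u,w}P)\,d\nu(P)\,.
\end{equation}
We average over $u$ and $w$ and use (\ref{outer}) to obtain
\begin{equation}
e^{\rho_0+H/2}\lesssim\int_B\mu\,d\nu\lesssim\sqrt L\,e^{-H/2}\,\nu(B)\,.\label{lower}
\end{equation}
Together (\ref{upper}) and (\ref{lower}) give
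\begin{equation}
k\gtrsim L^{-9/2}e^H=L^{-6}e^L\,.
\end{equation}
This completes the proof of (\ref{main}).

Note that (\ref{angle}) was used only where $x\le x_1+7$. On restoring $\kappa$, we have therefore also located the bending:

\result{For large $L$, every smooth isometric immersion of $\Sigma_L$ has a principal curvature of absolute value at least $c_1L^{-6}e^{\kappa L}$ at some point with $\kappa\rho\le\frac72\log(\kappa L)+7$.}

Extending the sheet towards the horizon forces it to curl up at the opposite end.

\section{Conclusions}

We have found the growth rate of the bending needed to model a black hole by a smooth sheet:
\begin{equation}
\lim_{L\to\infty}\frac{\log k_*(L)}{L}=\kappa=2\pi T_H\,,
\end{equation}
where $T_H$ is the Hawking temperature. This holds for every non-degenerate horizon of the form (\ref{metric}), rotating or not. It holds for the extreme BTZ black hole as well, since there $k_*$ is bounded above by Section 3, and below by the value of $\sqrt{-K}$ at the rim.

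For $\kappa>0$ the proper distance from $\rho=L$ to the horizon, measured in the black hole metric, is of order $e^{-\kappa L}$. A sheet whose smallest radius of curvature is $1/k$ can therefore come within a proper distance $O(1/k)$ of the horizon, and no sheet can come closer than a constant times $1/(k\log^6(k/\kappa))$. This also bears on the twisted surfaces whose study was proposed at the end of \cite{CG}. Twisting removes the self-overlap of a multiply wound sector, but neither twisting nor any other smooth change of shape improves the exponent.

The result is asymptotic, and we have not optimized the constants or the power of $L$. It treats the sheet as a surface of zero thickness, whereas the closely spaced turns of a real graphene scroll would interact. We have not determined whether the closed annulus can attain the same rate without self-intersection. Finally, the proof needs two regular families of asymptotic lines. It does not cover the branched $C^{1,1}$ surfaces of \cite{SV}, for which there is numerical evidence of slower growth, and it would be worth knowing how near to a horizon such sheets can come.

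\end{document}
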